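# One-Dimensional Hole Gases in Tailored Strained Si: An Exact Six-Band Investigation

Claude

*Autonomous unpublished manuscript*

## Abstract

Recent first-principles calculations without spin-orbit coupling found a hole mass anisotropy of about 40 at s-Si/SiGe interfaces, and suggested using it to make a one-dimensional hole gas. We treat this problem analytically in the six-band Luttinger–Kohn model, with spin-orbit coupling included to all orders. Exact masses are obtained for a class of (001) structures that contains hard-wall films and graded interfaces. In this class, strain can make one in-plane mass infinite while the other stays finite if and only if $3\gamma_3>\gamma_1-2\gamma_2$. Si satisfies this condition, but tension is essential: without it, the anisotropy of a Si film has a sharp ceiling of 31.3. A 7.16 nm film with tensile strains of 0.31% along $[110]$ and 0.11% along $[\bar110]$ has masses $\infty$ and $0.35\,m_e$. We prove that its zone center is the global minimum of the hole band, and that the band is quartic along $[110]$. The anisotropy of the Drude weight therefore diverges as the density tends to zero.

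## I. Introduction

Two-dimensional hole gases in Si and Ge are used in transistors and spin qubits, and their band structure is very sensitive to strain. If the mass could be made infinite in just one direction, the gas would conduct one-dimensionally without any lateral patterning.

Ahuja et al. [1] recently studied strained-Si (s-Si)/Si$_{1-x}$Ge$_x$ interfaces with a hybrid functional. They reported a vanishing conduction band offset for $x<0.25$. This conflicts with other calculations [2] and with electron gases grown at $x=0.2$ [3], and nothing below depends on it. They also found two nearly degenerate hole states, with principal masses $(9.1,0.22)\,m_e$ and $(0.22,8.3)\,m_e$. They proposed that separating these states by uniaxial strain could give a one-dimensional hole gas (1DHG). Their calculation omits spin-orbit coupling, which mixes precisely these two states, so it leaves open whether a 1DHG can exist.

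There is much related work on hole masses:

- Four-band wells were solved exactly by Nedorezov [4] and, with biaxial strain, by Chuang [5], who found that the mass of the top subband can be negative. The split-off band is known to matter in strained wells [6].
- In-plane stress was treated by Rau et al. [7] in an approximate analytic scheme. It has been studied numerically for Si [8] and, recently, for Ge [9].
- The closest results are those of Kajikawa [10] and Miles et al. [11]. The former found sign changes of the masses and a saddle point in stressed (110) GaAs wells. The latter found a divergent mass and quartic bands numerically in Ge/Si nanowires.

That a hole mass can diverge is thus known. We add a necessary and sufficient criterion for a one-directional divergence, a sharp ceiling in the absence of tension, and an explicit Si structure whose flat band edge is proved to be the true ground state. We are not aware of earlier versions of these results.

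## II. Results

### A. Exact masses at matched interfaces

We take axes $X=[110]$, $Y=[\bar110]$, $Z=[001]$, count hole energies upward, and set $\hbar^2/2m_e=1$. Define

$$L=\gamma_1+4\gamma_2,\quad M=\gamma_1-2\gamma_2,\quad N=6\gamma_3,$$
$$D=L-M,\quad A=\tfrac12(L+M+N),\quad B=\tfrac12(L+M-N).$$

For Si we use $(\gamma_1,\gamma_2,\gamma_3)=(4.285,0.339,1.446)$ and the spin-orbit splitting $3\lambda=44$ meV [12]. Then

$$L=5.641,\ M=3.607,\ N=8.676,\ D=2.034,\ A=8.962,\ B=0.286.$$

We call a structure *matched* if, up to constants, the $p_X$, $p_Y$ and $p_Z$ orbitals feel potentials $MP(z)$, $MP(z)$ and $LP(z)$. The confining profile $P$ is arbitrary. There are two natural examples.

1. A film between hard walls is matched for every thickness and uniform strain.
2. At a graded s-Si/SiGe interface with electrostatic energy $U$, the potentials are $U-a_Yx(z)$ for $p_{X,Y}$ and $U-a_Zx(z)$ for $p_Z$. They are matched when $DU=(La_Y-Ma_Z)x+\text{const}$. A linear Ge gradient thus matches a uniform gate field, if the variation of the other band parameters with $x$ is neglected.

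Let $h=-\partial_z^2+P$, shifted so that its eigenvalues are $0=\omega_1<\omega_2<\dots$. Its real eigenfunctions are $\phi_n$, and we write $\phi=\phi_1$ and $p_n=\langle\phi_n,\phi'\rangle$. At zero in-plane momentum, the Hamiltonian is two copies of $Ch+W$ (see Methods), with

$$C=\mathrm{diag}(M,M,L),\qquad W=\mathrm{diag}(d,0,\zeta)+\lambda J. \tag{1}$$

Here $J$ is the $3\times3$ matrix of ones. The numbers $d$ and $\zeta$ are the $p_X$ and $p_Z$ subband edges relative to $p_Y$, without spin-orbit coupling. We choose the axes so that $d\ge0$. For a film of thickness $\ell$,

$$d=\sqrt3|d_v|(\epsilon_{XX}-\epsilon_{YY}),\qquad \zeta=\frac{D\pi^2}{\ell^2}+\frac d2-3|b_v|\Big(1+\frac{2c_{12}}{c_{11}}\Big)\epsilon_\parallel, \tag{2}$$

where $b_v,d_v$ are deformation potentials and $\epsilon_\parallel=(\epsilon_{XX}+\epsilon_{YY})/2$.

**Theorem 1.** *Suppose the lowest eigenvalue $e$ of $W$ is simple, with unit eigenvector $v$. Then the lowest subband is $e+\mu_Xk_X^2+\mu_Yk_Y^2+O(k^3)$, with inverse masses $\mu_i=m_e/m_i$ given by*

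$$\begin{aligned}\mu_X&=Av_1^2+Bv_2^2+Mv_3^2-w_X^TSw_X,& w_X&=(v_3,0,-v_1),\\ \mu_Y&=Bv_1^2+Av_2^2+Mv_3^2-w_Y^TSw_Y,& w_Y&=(0,v_3,-v_2),\end{aligned}\tag{3}$$

$$S=N^2\sum_{n\ge2}p_n^2G_n,\qquad G_n=(C\omega_n+W-e)^{-1}.$$

The derivation is in Methods. There is no $k$-linear spin splitting, even for an asymmetric profile. We will also use the sum rules

$$\sum_{n\ge2} p_n^2/\omega_n=\tfrac14,\qquad \sum_{n\ge2} p_n^2=\|\phi'\|^2\equiv t. \tag{4}$$

The first is the Thomas–Reiche–Kuhn rule, which follows from $h(z\phi)=-2\phi'$.

For $\lambda=0$, a pure $p_Y$ state has $\mu_X=B$, whatever the confinement. This small difference of large numbers is probably the origin of the heavy masses in Ref. [1], since the edges of a $(1\times1)$ surface cell lie along $\langle110\rangle$. For $\lambda>0$, $d=0$ and $\zeta>0$, however, $v=(1,-1,0)/\sqrt2$ and the mass is isotropic. The anisotropy of two degenerate orbital states therefore does not survive spin-orbit coupling.

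### B. Criterion for infinite anisotropy

**Theorem 2.** *Let $L,M,B,\lambda>0$ and $0<N<4L$. A matched structure with $d>0$ and $\mu_X=0<\mu_Y$ exists if and only if $N>2M$, that is,*

$$3\gamma_3>\gamma_1-2\gamma_2. \tag{5}$$

*If (5) holds, such a structure exists for every $d>0$ and every shape of profile, once the profile is narrow enough.*

*Proof.* In the basis $(1,-1,0)/\sqrt2$, $(1,1,0)/\sqrt2$, $(0,0,1)$, the matrix $W$ is tridiagonal, with positive off-diagonal entries $d/2$ and $\sqrt2\lambda$. Its lowest eigenvalue is therefore simple, and the eigenvector has nonzero components of alternating sign. This gives $v_2^2>v_1^2$.

Since $W-e\ge0$, Eq. (4) gives $S\le\frac14N^2C^{-1}$. Hence

$$\mu_X\ge\mu_X^\infty\equiv A_0v_1^2+Bv_2^2+\Big(M-\frac{N^2}{4M}\Big)v_3^2,\qquad A_0=A-\frac{N^2}{4L}>B. \tag{6}$$

Likewise $\mu_Y\ge\mu_Y^\infty$, defined with $v_1$ and $v_2$ interchanged. If $N\le2M$, both bounds are positive.

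Now let $N>2M$. Then $\mu_X^\infty<0$ for large negative $\zeta$, where $v_3^2\to1$. Also $\mu_X^\infty>0$ for large positive $\zeta$, where $v_3\to0$. Fix a compact interval of $\zeta$ with these signs at its ends. Throughout it,
$$\mu_Y^\infty-\mu_X^\infty=(A_0-B)(v_2^2-v_1^2)>0.$$
Narrowing the profile, $P\to s^2P(sz)$, multiplies each $\omega_n$ by $s^2$ and preserves $p_n^2/\omega_n$. So $\mu_i\to\mu_i^\infty$ uniformly on the interval. For large $s$, $\mu_X$ changes sign while $\mu_Y>\mu_X$. ∎

For Si, condition (5) reads $4.338>3.607$.

### C. Case (i): Films without tension

**Theorem 3.** *In a hard-wall Si film with $\epsilon_\parallel\le0$, both inverse masses lie strictly between $B$ and $A$, for all $\ell$, $d$ and $\lambda>0$. The mass ratio is therefore less than $A/B\approx31.3$, and this constant is optimal.*

The proof is in Section S1. No amount of uniaxial compression alone can flatten the band of such a film.

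### D. Case (ii): Tensile s-Si

Tension can bring $p_Z$ into resonance with $p_Y$, so that $\zeta=0$. For $d>0$, the ground state is then

$$v=(0,1,-1)/\sqrt2,\qquad e=0.$$

This state is annihilated by the spin-orbit term, so it is exact for every $\lambda$.

**Theorem 4.** *Take any matched Si structure with $\zeta=0$ and $M\omega_2\ge20$ meV. This includes all films with $\ell\le14$ nm. There is exactly one $d_c>0$ at which $m_X=\infty$. It is the solution of*

$$N^2\sum_{n\ge2}\frac{p_n^2}{M\omega_n+d_c+\lambda_n}=M+B,\qquad \frac1{\lambda_n}=\frac1\lambda+\frac1{M\omega_n}+\frac1{L\omega_n}. \tag{7}$$

*At this point $0<m_Y<m_e/2$.*

*Proof.* Equation (3) gives $2\mu_X=M+B-S_{11}$. Inverting the $3\times3$ matrix gives $G_n^{11}=(M\omega_n+d+\lambda_n)^{-1}$, so $S_{11}$ decreases strictly to zero as $d$ grows.

The hypothesis implies $\lambda_n/\omega_n\le1.202$. By Eq. (4), the limit of $S_{11}$ as $d\to0$ is at least $N^2/[4(M+1.202)]>3.91$. This exceeds $M+B=3.893$, so there is exactly one root. Finally, $\mu_Y\ge\mu_Y^\infty>2$. ∎

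### E. Formation of a 1DHG

Zero curvature at $\Gamma$ does not by itself give a 1DHG, because the holes might occupy a lower pocket elsewhere. We exclude this for a specific film.

**Theorem 5.** *Consider the hard-wall Si film with $\lambda=2t$, $\zeta=0$ and $d=d_c\approx2.30\,t$, where $t=\pi^2/\ell^2$. Its lowest band satisfies $E(\mathbf k)>E(0)=0$ for every $\mathbf k\ne0$, and is bounded away from zero at large $k$. In units $t=1$,*

$$E=\mu_Yk_Y^2+\beta k_X^4+O(k_X^2k_Y^2,\,k_Y^4,\,k_X^6),\qquad \mu_Y\approx2.87,\quad 0.05\le\beta\le1.15. \tag{8}$$

*Moreover, $E(k_X,0)\le1.15\,k_X^4$ for all $k_X$.*

The proof is in Section S2.

In physical units, $t=7.33$ meV, $\ell=7.16$ nm and $d_c=16.9$ meV. The next subband edge lies 9.7 meV higher. We take $b_v=-2.1$ eV, $d_v=-4.85$ eV [13] and $(c_{11},c_{12},c_{44})=(165.8,63.9,79.6)$ GPa. Equation (2) then gives

$$\epsilon_{XX}=0.31\%,\qquad \epsilon_{YY}=0.11\%.$$

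This is s-Si with the lattice constant of Si$_{0.92}$Ge$_{0.08}$, under an added compression of 0.32 GPa along $Y$. Hard walls call for oxide cladding, as in strained Si on insulator, because SiGe is not a barrier for holes in s-Si.

**Table I.** Band-edge hole masses, in units of $m_e$.

| System | Spin-orbit coupling | Heavy | Light | Ratio |
|---|---|---|---|---|
| s-Si/Si$_{0.9}$Ge$_{0.1}$, state H1 [1] | omitted | 9.1 | 0.22 | 41 |
| Any Si film with $\epsilon_\parallel\le0$ | included | $<3.5$ | $>0.11$ | $<31.4$ |
| Film of Theorem 5 | included | $\infty$ | 0.35 | $\infty$ |

Now fill the band (8) with noninteracting holes to a low density $n_h$. To leading order, the Fermi semi-axes obey $\mu_YK_Y^2=\beta K_X^4$. The density is $n_h=2I_0K_XK_Y/\pi^2$, where $I_j=\int_0^1u^j\sqrt{1-u^4}\,du$, $I_0=0.874$ and $I_2=0.240$. The Drude weights $\mathcal D_i$ are proportional to the Fermi-sea averages of $\partial^2E/\partial k_i^2$. Thus, as $n_h\to0$,

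$$\frac{K_X}{K_Y}\simeq\Big(\frac{n_*}{n_h}\Big)^{1/3},\qquad \frac{\mathcal D_Y}{\mathcal D_X}\simeq\frac{I_0}{6I_2}\Big(\frac{n_*}{n_h}\Big)^{2/3}, \tag{9}$$

with $n_*=2I_0\mu_Y/(\beta\ell^2)>8\times10^{12}\ \mathrm{cm^{-2}}$. The density of states diverges as $E^{-1/4}$. Transport becomes one-dimensional in the dilute limit, whereas with finite masses $\mathcal D_Y/\mathcal D_X$ saturates at the mass ratio.

## III. Summary and Conclusions

Spin-orbit coupling removes the anisotropy of two degenerate in-plane orbitals. In a Si film without tension, shear strain restores it only up to the ratio $A/B$. Tension adds a second mechanism: the admixed $p_Z$ orbital contributes negative curvature, which can cancel the dispersion along $[110]$. In matched structures, this is possible exactly when $3\gamma_3>\gamma_1-2\gamma_2$. In Si it requires strains of only a few tenths of a percent.

These are theorems about the single-particle six-band model. They omit finite barriers, microscopic interface mixing, disorder and interactions, and the last two will matter at low density. The global minimum is proved for the film of Theorem 5, while for other profiles our results concern the masses at $\Gamma$. Because $\mu_X$ changes sign at $d_c$, small errors in the band parameters shift the critical strain but do not remove it.

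## IV. Methods

All results are analytic, and no simulations were performed. We use the six-band Luttinger–Kohn Hamiltonian with Bir–Pikus strain terms [14,15] and position-independent $\gamma_i$ and $\lambda$.

Let $\psi_X,\psi_Y,\psi_Z$ be the spinor envelopes of the three orbitals. The spin-orbit energy is $\lambda\|\sum_i\sigma_i\psi_i\|^2$, which equals $0$ for $j=3/2$ and $3\lambda$ for $j=1/2$. Set

$$(f_1,f_2,f_3)=(\sigma_X\psi_X,\sigma_Y\psi_Y,\sigma_Z\psi_Z),\quad \kappa=k_X^2+k_Y^2,\quad \xi=k_X\sigma_Yf_1-k_Y\sigma_Xf_2.$$

The energy of a matched structure is then the quadratic form

$$Q(f)=\langle f,(Ch+W)f\rangle+T(f)+M\kappa\|f_3\|^2-2N\,\mathrm{Re}\langle\xi,f_3'\rangle, \tag{10}$$

$$T=(A-D)\big(k_X^2\|f_1\|^2+k_Y^2\|f_2\|^2\big)+B\big(k_Y^2\|f_1\|^2+k_X^2\|f_2\|^2\big)+D\|\xi\|^2 .$$

We will use two inequalities, which hold for each mode separately:

$$\|\xi\|^2\le\kappa\big(\|f_1\|^2+\|f_2\|^2\big),\qquad T\ge L\|\xi\|^2. \tag{11}$$

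The first is Cauchy–Schwarz. For the second, call the two terms of $\xi$ respectively $\xi_X$ and $\xi_Y$. The $B$ term of $T$ is at least $2B\,\mathrm{Re}\langle\xi_X,\xi_Y\rangle$. Since $A+B+D=2L$, we get $T\ge L\|\xi\|^2+(A-L)\|\xi_X-\xi_Y\|^2$, and $A>L$ for Si.

*Proof of Theorem 1.* At $\mathbf k=0$ the ground doublet is $\phi v$ times an arbitrary spinor. The first-order term vanishes because $\langle\phi,\phi'\rangle=0$. Time reversal makes the second-order term a scalar on the doublet, and the mirror $X\to-X$ forbids a $k_Xk_Y$ term.

For $k_Y=0$, $\sigma_Y=\pm1$ is conserved. The last term of Eq. (10) couples $\phi v$ to mode $n$ through the vector $\mp Nk_Xp_nw_X$. Second-order perturbation theory gives $-k_X^2w_X^TSw_X$, and the terms quadratic in $k$ give the rest of $\mu_X$. The $Y$ direction is treated in the same way. ∎

## Supporting Information

### S1. Proof of Theorem 3

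The upper bound $\mu_i<A$ follows from Eq. (3), since $S\ge0$ and $v$ is not a pure orbital.

Let $\Gamma_W$ be the gap above the lowest eigenvalue of $W$. Since $w_i\perp v$ and $C\ge M$, we have $w_i^TG_nw_i\le|w_i|^2/(M\omega_n+\Gamma_W)$. Apply Jensen's inequality to the concave function $\omega/(M\omega+\Gamma_W)$, with the weights $4p_n^2/\omega_n$ of Eq. (4). This gives

$$\mu_X-B\ge(N-\nu)v_1^2-(\nu-M+B)v_3^2,\qquad \nu=\frac{N^2t}{4Mt+\Gamma_W}<5.22. \tag{S1}$$

The same bound holds for $\mu_Y$, because $v_2^2\ge v_1^2$. We show that its right side is positive.

By Eq. (2), $\zeta\ge d/2+Dt$. If $d=0$, then $v_3=0$ and we are done. Otherwise $0<e<\min(d,\zeta)$, and the eigenvalue equation gives

$$\Big|\frac{v_3}{v_1}\Big|=\frac{d-e}{\zeta-e},\qquad \frac1e=\frac1\lambda+\frac1{d-e}+\frac1{\zeta-e}.$$

If $\zeta\ge d$, then $|v_3|\le|v_1|$, and $N+M-B>2\nu$ suffices.

If $\zeta<d$, put $y=t/(\zeta-e)$. Interlacing gives $\Gamma_W\ge\zeta-e$, so $\nu\le N^2y/(1+4My)$. Also $e<\zeta-e$ and $d\le2\zeta-2Dt$, so $1<|v_3/v_1|<3-2Dy$. After multiplying by $1+4My$, it remains to check that

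$$8.676+49.90y>(27.358y-3.321)(3-4.068y)^2\qquad(0<y<1/D).$$

For $y\le0.15$, the right side is below 7.1. For $y\ge0.15$, the left side exceeds 16.1, while the maximum of the right side, at $y\approx0.327$, is below 15.7.

Finally, let $d\to\infty$ at $\epsilon_\parallel=0$. Then $v\to(0,1,0)$ and $\nu\to0$, so $(\mu_X,\mu_Y)\to(B,A)$. ∎

### S2. Proof of Theorem 5

**Constants.** Set $\ell=\pi$ and $\lambda=2$. Then $\phi_n=\sqrt{2/\pi}\sin nz$ and $\omega_n=n^2-1$. We have $p_n=4n/(\pi\omega_n)$ for even $n$, and $p_n=0$ for odd $n$. With $u=\big((M\omega_n+d)^{-1},(M\omega_n)^{-1},(L\omega_n)^{-1}\big)$,

$$G_n=\mathrm{diag}(u)-\frac{uu^T}{1/2+u_1+u_2+u_3}.$$

At $d=2.3$ the entries are as follows.

| $n$ | $N^2p_n^2$ | $G^{11}$ | $G^{22}$ | $G^{33}$ | $-G^{13}$ | $-G^{23}$ |
|---|---|---|---|---|---|---|
| 2 | 54.2346 | .068232 | .080677 | .054293 | .006189 | .007504 |
| 4 | 8.6775 | .017155 | .017859 | .011563 | .000382 | .000399 |
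| 6 | 3.5861 | .007663 | .007801 | .005016 | .000076 | .000077 |

By Eq. (4), $\sum_{n\ge8}p_n^2/\omega_n=0.000785$. For these modes, $0.98\le C_{ii}\omega_nG_n^{ii}\le1$. For all modes, $|G_n^{13}|\le|G_n^{23}|\le2/(LM\omega_n^2)$. Equation (7) then gives $2.299<d_c<2.302$. At $d_c$ we have $S_{11}=M+B$ exactly, and to within $0.0003$,

$$S_{22}=4.5747,\quad S_{33}=3.0733,\quad S_{13}=-0.3393,\quad S_{23}=-0.4108.$$

Hence $\mu_Y=\frac12(A+M-S_{22}-2S_{23}-S_{33})\approx2.87$.

**Step 1: large momenta, $\kappa\ge9/4$.** Let $\chi=\xi/|k|$. By Eq. (11),

$$Q\ge\langle f,Wf\rangle+M\langle\chi,h\chi\rangle+L\langle f_3,hf_3\rangle+L\kappa\|\chi\|^2+M\kappa\|f_3\|^2-2N|k|\,\mathrm{Re}\langle\chi,f_3'\rangle .$$

Rotate the pair $(\chi,f_3)$ through the angle $qz$ and apply the Poincaré inequality:

$$\|\chi'+qf_3\|^2+\|f_3'-q\chi\|^2-\|\chi\|^2-\|f_3\|^2\ge0 .$$

Take $q=0.865|k|$ and $q'=(N|k|-2Mq)/D$. Subtract $M$ times this expression, and also $D\|f_3'-q'\chi\|^2$. All derivative terms cancel, leaving

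$$Q\ge\langle f,Wf\rangle+0.02\kappa\|\chi\|^2+(0.908\kappa-D)\|f_3\|^2\ge\langle f,Wf\rangle+0.009\|f_3\|^2 .$$

The last form is positive definite and independent of $\mathbf k$.

**Step 2: decomposition for $0<\kappa\le9/4$.** Let $a_i=\langle\phi,f_i\rangle\in\mathbb C^2$, and write $f=\phi a+g+r$, where

$$g=N\sum_np_n\phi_n\,G_n\,(k_X\sigma_Ya_3,\,-k_Y\sigma_Xa_3,\,0)^T,\qquad r\perp\phi .$$

Because the Pauli matrices anticommute, the contribution of $g$ to $\xi$ is

$$\xi^0=\sum_n\tau_n\phi_na_3,\qquad \tau_n=Np_n(G_n^{11}k_X^2+G_n^{22}k_Y^2).$$

Superscripts $\pm$ denote parity about the midplane. Write $\xi^+=\phi\,\xi_a+\eta$ with $\eta\perp\phi$. Completing the square in the coupling to $\phi'a_3$, and using Eq. (11), gives

$$Q\ge\langle a,Wa\rangle+\langle r,Wr\rangle+(M\kappa-S_{11}k_X^2-S_{22}k_Y^2)|a_3|^2+R_1+R_2, \tag{S2}$$

$$R_1=\tfrac M\kappa\langle\xi^--\xi^0,h(\xi^--\xi^0)\rangle+L\|\xi^-\|^2+L\langle r_3^+,hr_3^+\rangle-2N\,\mathrm{Re}\langle\xi^-,(r_3^+)'\rangle,$$

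$$R_2=T(\phi a)+\tfrac M\kappa\langle\eta,h\eta\rangle+L\|\eta\|^2+L\langle r_3^-,hr_3^-\rangle+M\kappa\|f_3^-\|^2-2N\,\mathrm{Re}\langle\xi^+,(f_3^-)'\rangle .$$

**Step 3: bound on $R_1$.** The function $r_3^+$ contains only modes $n\ge3$. So $(r_3^+)'\perp\phi'$ and $\langle r_3^+,hr_3^+\rangle\ge\frac89\|(r_3^+)'\|^2$. Let $\xi_n$ be the mode coefficients of $\xi^-$, and let $K=9N^2/8L=15.012$. The last two terms of $R_1$ are at least

$$-K\|\xi^-\|^2+K\Big|\sum_n p_n\xi_n\Big|^2\ge-K\|\xi^-\|^2+Kp_2^2|\xi_2|^2+2Kp_2\sum_{n\ge4}p_n\mathrm{Re}\langle\xi_2,\xi_n\rangle .$$

Replace $M/\kappa$ by its lower bound $\alpha=4M/9$. For $n\ge4$, replace $K-L$ by its upper bound $\alpha'\omega_n$, with $\alpha'=(K-L)/15$. Minimizing over each $\xi_n$ with $n\ge4$ then gives

$$\frac{\alpha}{\alpha-\alpha'}\Big[2Kp_2p_n\tau_n\mathrm{Re}\langle\xi_2,a_3\rangle-\alpha'\omega_n\tau_n^2|a_3|^2-\frac{K^2p_2^2p_n^2}{\alpha\omega_n}|\xi_2|^2\Big].$$

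Here $\alpha/(\alpha-\alpha')=1.6385$ and $\sum_{n\ge4}p_n^2/\omega_n=0.009831$. From the constants above,

$$\tau_2=0.5025k_X^2+0.5941k_Y^2,\qquad m\equiv\sum_{n\ge4}p_n\tau_n=0.02218k_X^2+0.02296k_Y^2 .$$

Since $\tau_n\le Np_n\kappa/(M\omega_n)$, we also have $\sum_{n\ge4}\omega_n\tau_n^2\le N\kappa m/M\le4.79\,\tau_2m$. Summing over $n$,

$$R_1\ge4.809|\xi_2-\tau_2a_3|^2-0.187|\xi_2|^2+m\big(41.76\,\mathrm{Re}\langle\xi_2,a_3\rangle-4.91\,\tau_2|a_3|^2\big).$$

Put $\rho=m/\tau_2\in[0.0386,0.0443]$. The minimum over $\xi_2$ is

$$\Big[36.85\rho-0.187-\frac{(41.76\rho-0.374)^2}{18.488}\Big]\tau_2^2|a_3|^2 .$$

The bracket is concave in $\rho$ and exceeds 1.15 at both endpoints. We use 1.14 to cover rounding. At fixed $\kappa$, $\tau_2^2$ lies above its tangent at $k_Y^2=0$. Therefore

$$R_1\ge\kappa\,(0.287k_X^2+0.392k_Y^2)\,|a_3|^2. \tag{S3}$$

**Step 4: bound on $R_2$.** Factorize $h=b^\dagger b$ with $b=\partial_z-\cot z$, so that $b\phi=0$ and $2\partial_z=b-b^\dagger$. In this step, write $r$ for $r_3^-$, so that $f_3^-=r+g_3$. Since $r$ contains only modes $n\ge2$,

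$$L\langle r,hr\rangle\ge M\|br\|^2+\tfrac34D\|r'\|^2.$$

With $\theta=0.98$, split the coupling as

$$N\langle\xi^+,r'\rangle=\theta M\langle\xi^+,br\rangle+(N-2\theta M)\langle\xi^+,r'\rangle-\theta M\langle b\eta,f_3^--g_3\rangle .$$

Completing squares in $br$ and $r'$ costs

$$\Big[\theta^2M+\frac{4(N-2\theta M)^2}{3D}\Big]\|\xi^+\|^2\le5.156\,\|\xi^+\|^2 .$$

The $\eta$ part of this cost is absorbed by $L\|\eta\|^2$. Completing the square in $f_3^-$ costs $\theta^2(M/\kappa)\|b\eta\|^2$. We are left with

$$R_2\ge T(\phi a)-5.156|\xi_a|^2+\Lambda+(1-\theta^2)\tfrac M\kappa\|b\eta\|^2-2\big|N\langle\eta,g_3'\rangle+\theta M\langle b\eta,g_3\rangle\big|,$$

where $\Lambda=2\,\mathrm{Re}\langle\xi_a,(S_{13}k_X\sigma_Y-S_{23}k_Y\sigma_X)a_3\rangle$.

We bound the last term in two parts.

- The $n=2$ part of $g_3$ has norm at most $0.0553|k||a_3|$. We have
$$N\phi_2'+\theta Mb^\dagger\phi_2=\sqrt{2/\pi}\,[(2N-3\theta M)\cos2z-\theta M].$$
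The component of this function orthogonal to $\phi$ has squared norm $(2N-3\theta M)^2+2\theta^2M^2-N^2p_2^2<16.29$. Also $\|\eta\|^2\le\|b\eta\|^2/8$.
- The rest of $g_3$ has norm at most $0.00121|k||a_3|$. Here we integrate by parts and use $\|\eta'\|^2\le\frac98\|b\eta\|^2$. This gives the factor $N\sqrt{9/8}+\theta M<12.74$.

The modulus is therefore at most $0.0944\,|k||a_3|\,\|b\eta\|$. Minimizing over $\|b\eta\|$ costs at most $0.063\kappa^2|a_3|^2$. Using $|\xi_a|^2\le2(k_X^2|a_1|^2+k_Y^2|a_2|^2)$, and dropping a nonnegative multiple of $|a_1|^2$, we obtain

$$R_2\ge(Bk_X^2+0.68k_Y^2)|a_2|^2+\Lambda-0.063\kappa^2|a_3|^2. \tag{S4}$$

**Step 5: the remaining finite problem.** Expanding $\Lambda$,

$$\Lambda=2\,\mathrm{Re}\langle S_{13}k_X^2a_1+S_{23}k_Y^2a_2,\,a_3\rangle+2k_Xk_Y\,\mathrm{Re}\langle S_{23}a_1-S_{13}a_2,\,i\sigma_Za_3\rangle .$$

Suppose $a_3\ne0$. For $j=1,2$ write $a_j=x_ja_3+y_j$, with $x_j$ real and $\mathrm{Re}\langle y_j,a_3\rangle=0$. Only the $y_j$ enter the $k_Xk_Y$ term. Together with the part $2|y_1+y_2|^2+d|y_1|^2$ of $\langle a,Wa\rangle$, that term is at least

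$$-\Big[\frac{(S_{13}+S_{23})^2}{d}+\frac{S_{13}^2}{2}\Big]k_X^2k_Y^2|a_3|^2\ge-0.076\,\kappa^2|a_3|^2 .$$

Equations (S2)–(S4) now give $Q\ge\Phi|a_3|^2$, where

$$\begin{aligned}\Phi={}&\min_{x_1,x_2}\big[2(1+x_1+x_2)^2+dx_1^2+(Bk_X^2+0.68k_Y^2)x_2^2+2S_{13}k_X^2x_1+2S_{23}k_Y^2x_2\big]\\&-Bk_X^2-0.968k_Y^2+\kappa(0.148k_X^2+0.253k_Y^2).\end{aligned}$$

At fixed $\kappa$, $\Phi$ is a minimum of affine functions of $k_Y^2$, so it is concave. It suffices to check the two axes.

On the $X$ axis, put $s=1+x_1+x_2$ and use $x_2^2\ge1-2(s-x_1)$. This gives

$$\Phi\ge\Big[0.148-\frac{B^2}2-\frac{(B+S_{13})^2}{d}\Big]\kappa^2\ge0.1\,\kappa^2 .$$

On the $Y$ axis, minimizing over $x_1$ gives $\frac{2d}{2+d}(1+x_2)^2\ge1.069(1+x_2)^2$. Minimizing over $x_2$ then gives

$$\frac\Phi\kappa\ge\frac{1.604-0.169\kappa}{1.069+0.68\kappa}-0.968+0.253\kappa\ge\frac{0.569-0.557\kappa+0.172\kappa^2}{1.069+0.68\kappa}\ge0.04 .$$

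The last inequality holds because the numerator exceeds 0.117 and the denominator is below 2.6. Hence

$$Q\ge(0.1\,\kappa k_X^2+0.04\,k_Y^2)\,|a_3|^2. \tag{S5}$$

If $a_3=0$, then $g=0$ and Eqs. (S2)–(S4) give $Q\ge\langle f,Wf\rangle$. This vanishes only for $f=(0,-f_3,f_3)$. For such $f$, the last term of Eq. (10) is the integral of a total derivative, so $Q\ge M\kappa\|f_3\|^2$.

Thus $Q(f)>0$ for all $f\ne0$ and $\mathbf k\ne0$. The spectrum at each $\mathbf k$ is discrete, so $E(\mathbf k)>0$.

**Step 6: the quartic law.** Inversion and time reversal keep the lowest doublet degenerate. So $E$ is analytic near $\Gamma$, and the mirrors make it even in $k_X$ and in $k_Y$. With $\mu_X=0$, this gives the form (8). The normalized ground state has $|a_3|^2\to\frac12$ as $\mathbf k\to0$, so Eq. (S5) gives $\beta\ge0.05$.

For the upper bound, take $k_Y=0$ and the trial state $f=\phi\,(0,-a_3,a_3)+g$. The terms of order $k_X^2$ cancel by Eq. (7), and $\langle\xi,g_3'\rangle=0$ by parity. What remains is

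$$Q=k_X^4|a_3|^2N^2\sum_np_n^2\big[A(G_n^{11})^2+B(G_n^{12})^2+M(G_n^{13})^2\big]\le2.30\,k_X^4|a_3|^2 .$$

Since $\|f\|^2\ge2|a_3|^2$, we have $E(k_X,0)\le1.15\,k_X^4$. ∎
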